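\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\hpe}{H_{0,\perp}}
\newcommand{\hpa}{H_{0,\parallel}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cp}{Cap}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
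\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Magnetic resonances for potentials of arbitrary sign]
{Resonances and spectral shift function for magnetic Schr\"odinger
operators with potentials of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb the 3D Schr\"odinger operator with constant magnetic field by
$\ka V$, where $V\neq0$ is an arbitrary real bounded potential with compact
support. Let $E$ be a Landau level, or one of the eigenvalues of infinite
multiplicity which appear when a potential well along the field is added. We
prove that resonances accumulate at $E$ for every real $\ka\neq0$, with at most
one exception. For all $\ka$ outside a set of capacity zero, the number of
resonances at distance larger than $r$ from $E$, in the natural local parameter,
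is asymptotic to $|\ln r|/\ln|\ln r|$. Under a mild condition on the support we
obtain two more terms, which determine the logarithmic capacity of the
projection of $\supp V$ along the field. We deduce that the spectral shift
function (SSF) has an infinite jump at $E$, and we compute its asymptotics. No
sign, smallness, symmetry or smoothness of $V$ is assumed. An example shows that
the asymptotics can fail for an exceptional coupling constant. If $V$ has a
fixed sign, they hold for all $\ka\neq0$.
\end{abstract}

\maketitle

\noindent{\it Mathematics classification}: 35P25, 35J10, 47F05, 81Q10, 31A15.

\noindent{\it Keywords}: Magnetic Schr\"odinger operator, Resonances, Spectral
shift function, Logarithmic capacity.

\section{Introduction}

The 3D Schr\"odinger operator with constant magnetic field has thresholds of
infinite multiplicity, the Landau levels. If one adds a potential well depending
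only on the variable along the field, it also has embedded eigenvalues of
infinite multiplicity (see Astaburuaga-Briet-Bruneau-Fern\'andez-Raikov
\cite{ABBFR}). A decaying potential $V$ is expected to produce infinitely many
resonances near each of these energies. Upper bounds on their number, and
Breit-Wigner approximations of the spectral shift function (SSF), were obtained
by Bony-Bruneau-Raikov \cite{BBR1} near the Landau levels and by Khochman
\cite{Kh} near the embedded eigenvalues. These results allow $V$ to change sign,
but they do not show that any resonance exists.
\medskip

The known lower bounds rely on a sign. For $\pm V\geq0$, Bony, Bruneau and
Raikov proved accumulation at the Landau levels for weak coupling in
\cite{BBR1}. In \cite{BBR2} they found the main term of the counting function
for all coupling constants outside a discrete set, and they suggested that
accumulation should occur for generic $V$. The singularities of the SSF were
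computed, again for $\pm V\geq0$, by Fern\'andez-Raikov \cite{FR} and in
\cite{ABBFR}; see Bruneau-Raikov \cite{BR} for a three-term asymptotics in the
case of obstacles. Without a sign, individual resonances of weak axisymmetric
potentials are studied in \cite{ABBFR}, and a special class of perturbations is
treated at the bottom of the spectrum by Sambou \cite{Sa}.
\medskip

The sign enters these works through the first order of perturbation theory. This
is a Toeplitz operator whose symbol $W$ is an average of $V$ along the field.
For $W\geq0$ with compact support, its eigenvalues are described by
Raikov-Warzel \cite{RW} and Filonov-Pushnitski \cite{FP}. If $W$ changes sign,
it has infinite rank by a theorem of Luecking \cite{Lu}, but cancellations make
its eigenvalues hard to estimate (see Pushnitski-Rozenblum \cite{PR}). In
dimension three there is a further obstruction: $W$ may vanish identically while
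$V$ does not.
\medskip

In this paper we treat every real bounded potential with compact support, near
the Landau levels and near the embedded eigenvalues. We make no use of the
spectrum of the Toeplitz operator and rely on the \emph{second} order of
perturbation theory. On a subspace of finite codimension of the unperturbed
states $u$, this term is comparable to $-\|Vu\|_{H^{-1}}^2$. It has a sign
whatever the sign of $V$, and it admits a sharp lower bound without any
smoothness of $V$. The first order can compensate it only for a very small set
of coupling constants. For this last point we use subharmonicity in the coupling
constant, an idea introduced in the theory of resonances by Christiansen
\cite{Ch}.
\medskip

The results are stated in Section \ref{secresults}. In Section \ref{secred} we
compare the resonances with the singular values of a compact operator $B(\ka)$.
Section \ref{secsecond} is devoted to the second order term, and Section
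\ref{secasy} to the asymptotics of the resonances. The SSF is studied in Section
\ref{secssf}. In Section \ref{secex} we construct a potential with an
exceptional coupling constant.

\section{Assumptions and results}\label{secresults}

Let $b>0$ and $H_0=\hpe\otimes I+I\otimes\hpa$ in $L^2(\R^2)\otimes L^2(\R)$,
where
\[
\hpe=\Big(i\partial_{x_1}-\frac{bx_2}{2}\Big)^2
+\Big(i\partial_{x_2}+\frac{bx_1}{2}\Big)^2-b,
\qquad \hpa=-\frac{d^2}{dx_3^2}+v_0(x_3).
\]
We identify $(x_1,x_2)$ with $\zeta=x_1+ix_2$. For $q\in\N=\{0,1,\dots\}$, let
$p_q$ be the orthogonal projection onto $\cH_q=\ker(\hpe-2bq)$. We consider two
situations at the same time.

\begin{itemize}
\item[\bf(L)] \emph{Landau levels.} Here $v_0=0$. We put $E=2bq$, $\gamma=2$ and
$\psi(x_3)\equiv2^{-1/2}$.
\item[\bf(E)] \emph{Eigenvalues of infinite multiplicity.} Here $v_0$ is real
and bounded, and $\la=\inf\sigma(\hpa)\in\,]-2b,0[$ is an isolated eigenvalue,
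with normalized eigenfunction $\psi>0$. For every $\phi\in C_0^\infty(\R)$, the
function $\phi(\hpa-z)^{-1}\phi$ extends holomorphically from $\im z>0$ to a
neighborhood of $]0,+\infty[$. We put $E=2bq+\la$ and $\gamma=1$.
\end{itemize}

Case (L) is the setting of \cite{BBR1,BBR2,FR}. Case (E) contains the setting of
\cite{Kh}, where the extension is given by an analytic distortion outside
$\supp\phi$. Throughout the paper,
\begin{equation}\label{hypV}
V\in L^\infty(\R^3;\R)\ \text{ has compact support},\qquad V\neq0,
\end{equation}
and $H_\ka=H_0+\ka V$. Near $E$ we use the local parameter $\eta$ given by
\[
z=E-\eta^\gamma .
\]
The half-plane $\im z>0$ corresponds to the sector
$\Theta=\{-\pi/\gamma<\arg\eta<0\}$. The regularized determinant
$\det_2(I+\ka V(H_0-z)^{-1})$ extends holomorphically from $\Theta$ to a
punctured neighborhood of $\eta=0$ (see Lemma \ref{lemG}).

\begin{defi}
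The resonances of $H_\ka$ near $E$ are the zeros of this extension, repeated
according to their order.
\end{defi}

This agrees, multiplicities included, with the definition by continuation of the
resolvent in case (L) \cite{BBR1,BBR2}, and with the definition by distortion in
case (E) \cite[Proposition 3.2]{Kh}. We fix a small $r_0>0$ such that no
resonance lies on $|\eta|=r_0$. We denote by $\eta_1,\eta_2,\dots$ the
resonances in $0<|\eta|<r_0$, ordered by non-increasing modulus, and we set
\[
N(r,\ka)=\#\{n;\ |\eta_n|>r\},\qquad
\varphi(r)=\frac{|\ln r|}{\ln|\ln r|}.
\]

\begin{thm}\label{thmacc}{\bf[Accumulation]}
Assume \eqref{hypV} and fix $q\in\N$. For any two distinct non-zero real numbers
$\ka_1,\ka_2$,
\[
\liminf_{r\to0}\frac{N(r,\ka_1)+N(r,\ka_2)}{\varphi(r)}\geq1 .
\]
In particular, for all $\ka\in\R\setminus\{0\}$ with at most one exception, the
resonances of $H_\ka$ accumulate at $E$ and
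$\limsup_{r\to0}N(r,\ka)/\varphi(r)\geq1/2$.
\end{thm}

To state the asymptotics, let $K_V\subset\C$ be the projection of $\supp V$
along the field, and let
\[
c_V=\frac b2\,\Cp(K_V)^2>0,\qquad
\Phi(r)=\frac{|\ln r|}{\ln|\ln r|-\ln\ln|\ln r|-1-\ln c_V},
\]
where $\Cp$ is the logarithmic capacity. Our reference for potential theory is
\cite{Ra}. For $\phi\in C_0^\infty(\R;\R)$, put
$V_\phi(\zeta)=\int V(\zeta,x_3)\phi(x_3)\,dx_3$. Let $\cO_V\subset K_V$ be the
set of points which are Lebesgue points, with a non-zero value, of some
$V_\phi$. By Lebesgue's theorem, $\cO_V$ contains a compact set of positive
area.

We say that $V$ has a \emph{regular support} if $\cO_V$ is non-thin at every
point of $K_V$. A connected set with more than one point is non-thin at every
point of its closure \cite[Section 3.8]{Ra}. Hence the support is regular if $V$
is continuous and the set $\{\zeta;\ V(\zeta,\cdot)\neq0\}$ has finitely many
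components. It is also regular if $V$ is a linear combination of characteristic
functions of disjoint bounded domains. The condition does not restrict the
changes of sign of $V$.

\begin{thm}\label{thmasy}{\bf[Asymptotics]}
Assume \eqref{hypV}. There is a set $\cE\subset\R$ of logarithmic capacity zero
such that the following holds for all $\ka\in\R\setminus\cE$ and all $q\in\N$.
\begin{itemize}
\item[(i)] The sequence $(\eta_n)$ is infinite, $\ln|\eta_n|=-\ln n!+O(n)$, and
\begin{equation}\label{eqN}
N(r,\ka)=\Phi(r)+O\Big(\frac{|\ln r|}{(\ln|\ln r|)^2}\Big),\qquad r\to0 .
\end{equation}
In particular $N(r,\ka)\sim\varphi(r)$.
\item[(ii)] If $V$ has a regular support, then
\[
\lim_{n\to\infty}\big(n!\,|\eta_n|\big)^{1/n}=\frac b2\,\Cp(K_V)^2,
\]
and \eqref{eqN} holds with $o$ in place of $O$.
\end{itemize}
One can take $\cE=\{0\}$ if $V$ has a fixed sign, and also if
$W=\int V(\cdot,x_3)\psi(x_3)^2dx_3$ vanishes identically.
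\end{thm}

A set of capacity zero has Hausdorff dimension zero, and so Lebesgue measure
zero. For compactly supported potentials of fixed sign, Theorem \ref{thmasy}
removes the exceptional coupling constants of \cite{BBR2} and adds lower order
terms. For general $V$, the set $\cE$ cannot be reduced to $\{0\}$.

\begin{prop}\label{propex}
Let $q=0$. In both cases {\rm(L)} and {\rm(E)}, there is a non-zero
$V\in C_0^\infty(\R^3;\R)$ for which assertion {\rm(i)} of Theorem \ref{thmasy}
fails at $\ka=1$.
\end{prop}

We do not know whether the single exception allowed by Theorem \ref{thmacc} can
occur.
\medskip

Finally, let $\xi$ be the SSF of the pair $(H_\ka,H_0)$. The difference of the
resolvents is of trace class, and $\xi$ is determined up to a constant by
\begin{equation}\label{krein}
\tr\big((H_\ka-z)^{-1}-(H_0-z)^{-1}\big)
=-\int_\R\frac{\xi(\mu)}{(\mu-z)^2}\,d\mu,\qquad\im z>0 .
\end{equation}
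We shall see that $\xi$ is continuous at $E\pm r^\gamma$ when $0<r<r_0$ and $r$
is not the modulus of a resonance.

\begin{thm}\label{thmssf}{\bf[Singularity of the SSF]}
Assume \eqref{hypV}, and let $\ka\in\R\setminus\cE$ and $q\in\N$. As $r\to0$
with $r\notin\{|\eta_1|,|\eta_2|,\dots\}$,
\[
\xi(E+r^\gamma)-\xi(E-r^\gamma)
=\frac1\gamma\,\Phi(r)+O\Big(\frac{|\ln r|}{(\ln|\ln r|)^2}\Big).
\]
If $V$ has a regular support, this holds with $o$ in place of $O$.
\end{thm}

Each of the two values $\xi(E\pm r^\gamma)$ depends on the sign of $V$ (see
\cite{FR,ABBFR}). The theorem shows that the main term of their difference is
positive and does not depend on $V$.

\section{Resonances and singular values of an effective operator}\label{secred}

We write $R_0(z)=(H_0-z)^{-1}$ and $L=|\ln r|$. Scalar products are linear in
the first variable. We denote by $S_1$ and $S_2$ the trace class and the
Hilbert-Schmidt class, and by $s_1(A)\geq s_2(A)\geq\dots$ the singular values
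of a compact operator $A$.

Recall (see \cite{RW,FP}) that the elements of $\cH_q$ are the functions
\begin{equation}\label{fock}
f=e^{-b|\zeta|^2/4}\Big(\partial_\zeta-\frac b2\bar\zeta\Big)^qF,
\quad F\text{ entire},\qquad
\|f\|^2=q!\Big(\frac b2\Big)^q\int_\C|F|^2e^{-b|\zeta|^2/2}<\infty .
\end{equation}
The letters $f$ and $F$ will always be related in this way. Fix an open ball
$\cB\supset\supp V$ centered at the origin, and a real
$\chi\in C_0^\infty(\R^3)$ equal to $1$ near $\overline\cB$. Define
\[
J:\cH_q\to L^2(\R^3),\qquad Jf=\chi\,(f\otimes\psi).
\]
The monomials $F=\zeta^m$ give an orthogonal basis $(f_m)$ of $\cH_q$, and
$\|Jf_m\|\leq C^{m+1}(m!)^{-1/2}\|f_m\|$. Hence
\begin{equation}\label{sJ}
s_n(J)=O(e^{-n}).
\end{equation}
The operator $VJ$ is injective, since $f$ is real analytic and $\psi>0$.

Let $\cX$ be the space of elements of $H^{-1}(\R^3)$ supported in
$\overline\cB$, with the scalar product
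$(g,g')_{-1}=\langle(1-\Delta)^{-1}g,g'\rangle$. The embedding
$L^2(\cB)\subset\cX$ is compact.

\begin{lem}\label{lemG}
For small $\eta\in\Theta$ we have $\chi R_0(z)\chi=\eta^{-1}JJ^*+G(\eta)$, where
$G$ has the following properties.
\begin{itemize}
\item[(i)] $G$ is holomorphic near $\eta=0$ with values in $S_2$ and in
$\mathcal L(H^{-1},H^1)$, and $G(\eta)-G(0)$ is holomorphic with values in
$S_1$.
\item[(ii)] $\im G(0)\geq0$, and $G(0)$ is self-adjoint if $q=0$.
\item[(iii)] There is a compact operator $C_0$ on $\cX$ such that
$\langle G(0)g,g'\rangle=((I+C_0)g,g')_{-1}$ for all $g,g'\in\cX$.
\end{itemize}
\end{lem}

\begin{proof}
Local spaces refer here to a fixed ball containing $\supp\chi$. Let
$P=p_q\otimes\langle\cdot,\psi\rangle\psi$, so that $\chi P\chi=JJ^*$ and
$P:H^{-2}_{\rm comp}\to H^2_{\rm loc}$. Put $\cG(\eta)=R_0(z)-\eta^{-1}P$ and
$G=\chi\cG\chi$. We have
\[
R_0(z)=\sum_{j\in\N}p_j\otimes(\hpa+2bj-z)^{-1}.
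\]
The sum over $j>q$ is holomorphic near $z=E$ and self-adjoint at $z=E$. The
terms with $j<q$ extend holomorphically, after truncation, to a neighborhood of
$E$, and their value at $E$ has a non-negative imaginary part. For $j=q$, we
subtract $\eta^{-1}\langle\cdot,\psi\rangle\psi$ from the one-dimensional
resolvent. What remains is the reduced resolvent in case (E), and the operator
with kernel $(e^{-\eta|x_3-x_3'|}-1)/2\eta$ in case (L). Both are holomorphic
near $\eta=0$ and symmetric at $\eta=0$. Thus
$\cG:L^2_{\rm comp}\to L^2_{\rm loc}$ is holomorphic near $0$, and (ii) holds.

Since $(H_0-E)P=0$, analytic continuation gives
\begin{equation}\label{eqcG}
(H_0-z)\cG(\eta)=I-\eta^{\gamma-1}P,
\end{equation}
and a similar identity for $\cG(\eta)^*$. By interior elliptic regularity, $\cG$
and $\cG^*$ map $L^2_{\rm comp}$ to $H^2_{\rm loc}$. By duality and
interpolation, $\cG$ is holomorphic from $H^{s-2}_{\rm comp}$ to
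$H^s_{\rm loc}$ for $0\leq s\leq2$. Differentiating \eqref{eqcG}, we get
$(H_0-z)\cG'=z'(\eta)\cG-(\gamma-1)P$. Therefore $\cG'$ maps
$H^{-2}_{\rm comp}$ to $H^2_{\rm loc}$. This gives (i), because
$\chi_1(1-\Delta)^{-1}\in S_2$ for $\chi_1\in C_0^\infty(\R^3)$.

Finally, $H_0+\Delta$ is a first order operator with locally bounded
coefficients. So \eqref{eqcG} gives $(1-\Delta)G(0)g=g+C_1g$ for $g\in\cX$,
where $C_1$ is bounded from $\cX$ to $L^2(\supp\chi)$, hence compact from $\cX$
to $H^{-1}$. We obtain (iii) by composing $C_1$ with the orthogonal projection
of $H^{-1}$ onto $\cX$.
\end{proof}

Consider on $L^2(\cB)$ the operators
\[
T(\eta)=V\big(\eta^{-1}JJ^*+G(\eta)\big),\qquad T_0=VG(0).
\]
For $\eta\in\Theta$, $T(\eta)$ is the restriction of $VR_0(z)$ to $L^2(\cB)$,
and this space contains the range of $VR_0(z)$. Hence the resonances are the
zeros of
\begin{equation}\label{defD}
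D(\eta)={\det}_2\big(I+\ka T(\eta)\big)\,e^{\ka\tr(T(\eta)-T_0)},
\qquad\text{and}\qquad
\frac{D'}{D}=\tr\big((I+\ka T)^{-1}\ka T'\big).
\end{equation}
For real $\ka$ and $\eta\in\Theta$, the resolvent identity gives
\begin{equation}\label{inv}
(I+\ka T(\eta))^{-1}=I-\ka V(H_\ka-z)^{-1},\qquad
\|(I+\ka T(\eta))^{-1}\|\leq1+\frac C{\im z}.
\end{equation}
In particular $D$ has no zero in $\Theta$.

The operator $T_0$ is bounded from $\cX$ to $L^2(\cB)$, hence compact on $\cX$.
Let $\Pi$ be an orthogonal projection in $\cX$ with finite-dimensional kernel,
such that $I+\ka T_0\Pi$ is invertible on $L^2(\cB)$. It will be chosen in Lemma
\ref{lemB}. Our effective operator is
\begin{equation}\label{defB}
B(\ka)=J^*(I+\ka T_0\Pi)^{-1}VJ\quad\text{on }\cH_q .
\end{equation}

\begin{lem}\label{lemdiss}
For real $\ka$, there is a closed subspace $\cM_\ka\subset\cH_q$ of finite
codimension on which $\im\langle\ka B(\ka)f,f\rangle\leq0$.
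\end{lem}

\begin{proof}
Let $h=(I+\ka T_0\Pi)^{-1}VJf$, and define $\cM_\ka$ by the condition $\Pi h=h$.
For $f\in\cM_\ka$ we have $h=Vu$ with $u=Jf-\ka G(0)h$. Then
\[
\langle B(\ka)f,f\rangle=\langle h,Jf\rangle
=\langle Vu,u\rangle+\ka\langle h,G(0)h\rangle ,
\]
so that $\im\langle\ka B(\ka)f,f\rangle=-\ka^2\im\langle G(0)h,h\rangle\leq0$.
\end{proof}

For a finite or infinite sequence $a=(a_n)$ we put
\[
N_a(r)=\#\{n;\ |a_n|>r\},\qquad
\Sigma_a(r)=\sum_n\ln^+\frac{|a_n|}r=\int_r^\infty N_a(t)\frac{dt}t .
\]
If $a$ decays exponentially, then $\sum_n\min(1,|a_n|/r)=O(L)$. Therefore, for
any fixed $c>0$,
\begin{equation}\label{sums}
\sum_n\ln\Big(1+\frac{c|a_n|}r\Big)=\Sigma_a(r)+O(L)=O(L^2).
\end{equation}
When $a$ is the sequence of singular values of an operator, a perturbation of
finite rank changes $\Sigma_a(r)$ by $O(L)$.

The proof of the next proposition starts with a reduction to the form
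$I+A(\eta)/\eta$ studied in \cite{BBR2}. The self-adjointness of $A(0)$ and the
invertibility condition required there are replaced by Lemma \ref{lemdiss} and
\eqref{inv}.

\begin{prop}\label{propred}
Let $\ka\in\R\setminus\{0\}$ and $s_n=s_n(B(\ka))$. The sequence $(\eta_n)$ is
finite or decays exponentially. There are an integer $p$ and a function $g$
holomorphic in the whole disc $|\eta|<r_0$ such that
\begin{equation}\label{factor}
D(\eta)=\eta^pe^{g(\eta)}\prod_n\Big(1-\frac{\eta_n}\eta\Big).
\end{equation}
Moreover, as $r\to0$,
\begin{equation}\label{compare}
\sum_n\ln^+\frac{|\eta_n|}r=\sum_n\ln^+\frac{s_n}r+O(|\ln r|).
\end{equation}
\end{prop}

\begin{proof}
We denote the two sums in \eqref{compare} by $\Sigma_\eta(r)$ and $\Sigma_s(r)$.
By \eqref{sJ}, $(s_n)$ decays exponentially.

\emph{Reduction.} Let $Z=I+\ka T_0\Pi$. Factor the finite-rank operator
$\ka Z^{-1}T_0(I-\Pi)$ through some $\C^d$, as $Q_0\Lambda_0$. Then
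\[
Z^{-1}(I+\ka T(\eta))=I+\eta Y(\eta)+\eta^{-1}Q(\eta)\Lambda ,
\]
where $Y(\eta)=\ka Z^{-1}V(G(\eta)-G(0))/\eta$ is holomorphic in $S_1$, and
\[
\Lambda h=(J^*h,\Lambda_0h)\in\cH_q\oplus\C^d,\qquad
Q(\eta)(f,c)=\ka Z^{-1}VJf+\eta Q_0c .
\]
The functions $D$ and $\det(Z^{-1}(I+\ka T))$ have the same logarithmic
derivative, so they are proportional. For small $\eta$, put
$A(\eta)=\Lambda(I+\eta Y(\eta))^{-1}Q(\eta)$. Then
\begin{equation}\label{DA}
C^{-1}|D(\eta)|\leq|\det(I+A(\eta)/\eta)|\leq C|D(\eta)| .
\end{equation}
We have $A(\eta)=A(0)+\eta A_1(\eta)$ with $A_1$ holomorphic in $S_1$, and
$A(0)-\ka B(\ka)\oplus0$ has finite rank. Let $A_0$ be the compression of
$\ka B(\ka)$ to $\cM_\ka$, extended by zero. Then $\im A_0\leq0$, and $A(0)-A_0$
has finite rank.

\emph{Upper bound and factorization.} For $X_1,X_2\in S_1$ one has
$|\det(I+X_1+X_2)|\leq\det(I+|X_1|)\det(I+|X_2|)$ (see \cite{SS}). With
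\eqref{DA} and \eqref{sums}, this gives
\begin{equation}\label{upper}
\max_{|\eta|=r}\ln|D(\eta)|\leq\Sigma_s(r)+O(L)=O(L^2).
\end{equation}
Let $p$ be the winding number of $D$ on $|\eta|=r_0$. By Jensen's formula in an
annulus, the mean value of $\ln|D|$ on $|\eta|=r$ is
$\Sigma_\eta(r)+p\ln r+\text{const}$. Hence
\begin{equation}\label{half}
\Sigma_\eta(r)\leq\Sigma_s(r)+O(L).
\end{equation}
In particular $L\,N(r,\ka)\leq\Sigma_\eta(r^2)=O(L^2)$, so $(\eta_n)$ decays
exponentially. The product in \eqref{factor} therefore converges, and
\eqref{factor} holds with $g$ holomorphic in $0<|\eta|<r_0$.

On $|\eta|=r$, the logarithms of the moduli of $D$ and of the product are
bounded above by $CL^2$, and their mean values are bounded below by $-CL$. Thus
the mean value of $|\re g|$ is $O(L^2)$. The Fourier coefficients of $\re g$ are
then $O(L^2)$, which forces the Laurent coefficients of $g$ with negative index
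to vanish. So $g$ is holomorphic at $0$.

\emph{Lower bound.} For small $r$, define $\eta$ by $1/\eta=1+i/r$. Then
$\eta\in\Theta$, $r/2\leq|\eta|\leq r$ and $\im z\geq cr^3$. By \eqref{inv} and
the identity $(I+X_1X_2)^{-1}=I-X_1(I+X_2X_1)^{-1}X_2$, the operator
$\mathcal A=I+A(\eta)/\eta$ satisfies $\|\mathcal A^{-1}\|\leq r^{-C}$. We have
\[
\mathcal A=I+\frac irA_0+\big(A_0+A_1(\eta)\big)+\frac1\eta\big(A(0)-A_0\big).
\]
Approximating $A_0+A_1(0)$ in $S_1$ by an operator of finite rank, we can write
\[
\mathcal A=I+\frac irA_0+Y_1+Y_2,\qquad\|Y_1\|_{S_1}\leq\frac12,
\qquad\|Y_2\|\leq\frac Cr,\qquad\operatorname{rank}Y_2\leq C .
\]
On the one hand,
\[
|\det(\mathcal A-Y_2)|=|\det\mathcal A|\,|\det(I-\mathcal A^{-1}Y_2)|
\leq r^{-C}|\det\mathcal A| .
\]
On the other hand, $\im A_0\leq0$ implies
$(I+\frac irA_0)^*(I+\frac irA_0)\geq I+r^{-2}A_0^*A_0$. In particular
$\|(I+\frac irA_0)^{-1}\|\leq1$, and
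\[
|\det(\mathcal A-Y_2)|\geq\frac12\Big|\det\Big(I+\frac irA_0\Big)\Big|
\geq\frac12\prod_n\Big(1+\frac{s_n(A_0)^2}{r^2}\Big)^{1/2}.
\]
It follows that $\ln|D(\eta)|\geq\Sigma_s(r)-CL$. But \eqref{factor} and
\eqref{sums} give $\ln|D(\eta)|\leq\Sigma_\eta(r)+CL$. Together with
\eqref{half}, this proves \eqref{compare}.
\end{proof}

\begin{cor}\label{cortaub}
Let $a$ and $a'$ be the sequences $(|\eta_n|)$ and $(s_n)$, in either order.
For small $r$ and $1\leq h\leq L$,
\begin{equation}\label{taub}
N_a(r)\leq N_{a'}(re^{-h})+CL/h .
\end{equation}
If $a'$ is infinite and $\frac1n\ln(n!\,a'_n)$ is bounded, then the same is true
of $a$, and the sequences $\frac1n\ln(n!\,a_n)$ and $\frac1n\ln(n!\,a'_n)$ have
the same lower limit and the same upper limit.
\end{cor}

\begin{proof}
For any sequence,
$hN_a(r)\leq\Sigma_a(re^{-h})-\Sigma_a(r)\leq hN_a(re^{-h})$. So \eqref{taub}
follows from \eqref{compare}. Now take $h=m=[n^{3/4}]$. Apply \eqref{taub} with
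$r=e^ma'_{n-m}$, and then, exchanging $a$ and $a'$, with $r=e^{-m}a'_{n+m}$. In
both cases $L\sim n\ln n$, so $CL/h=o(m)$. We obtain, for large $n$,
\[
e^{-2m}a'_{n+m}\leq a_n\leq e^ma'_{n-m}.
\]
Since $\ln(n\pm m)!=\ln n!+o(n)$, the sequence $\frac1n\ln(n!\,a_n)$ is bounded,
and its limit points lie between the lower and upper limits of
$\frac1n\ln(n!\,a'_n)$. We conclude by symmetry.
\end{proof}

\section{Lower bound for the second order term}\label{secsecond}

The operator $B(0)=p_qWp_q$ is the Toeplitz operator mentioned in the
introduction. The next lemma shows that $\frac d{d\ka}B(\ka)$ is essentially
negative, for every $V$.

\begin{lem}\label{lemB}
Let $R\geq2$. One can choose $\Pi$ so that $B(\ka)$ is defined and holomorphic
in the complex disc $|\ka|<R$, and so that
\begin{equation}\label{deriv}
\big|\langle B'(\ka)f,f'\rangle+(VJf,VJf')_{-1}\big|
\leq\frac12\|VJf\|_{-1}\|VJf'\|_{-1}
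\end{equation}
for $|\ka|<R$ and for all $f,f'$ in a closed subspace $\cM\subset\cH_q$ of
finite codimension. One can assume that $\im\langle B(1)f,f\rangle\leq0$ for
$f\in\cM$.
\end{lem}

\begin{proof}
Since $T_0$ and $C_0$ are compact on $\cX$, we can make $\|T_0\Pi\|$ and
$\|C_0\Pi\|$ as small as we wish. We choose $\Pi$ so that, for $|\ka|<R$, the
operator $Z=I+\ka T_0\Pi$ is invertible on $\cX$ and
\[
\|(I+C_0)\Pi Z^{-2}-\Pi\|\leq\frac12 .
\]
As $Z^{-1}=I-\ka T_0\Pi Z^{-1}$, the operator $Z$ is also invertible on
$L^2(\cB)$. We have $B'(\ka)=-J^*VG(0)\Pi Z^{-2}VJ$. So, by Lemma \ref{lemG}
(iii),
\[
\langle B'(\ka)f,f'\rangle=-\big((I+C_0)\Pi Z^{-2}VJf,\,VJf'\big)_{-1}.
\]
It remains to take $\cM=\{f\in\cM_1;\ \Pi VJf=VJf\}$, with $\cM_1$ given by
Lemma \ref{lemdiss}.
\end{proof}

We now estimate $\|VJf\|_{-1}$. Let $\cP_n$ be the $n$-dimensional space of the
$f\in\cH_q$ for which $F$ is a polynomial of degree less than $n$. For a compact
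set $U\subset\{|\zeta|\leq d\}$ of positive capacity, put
\[
|f|_U=\sup_U|F|,\qquad
\sigma_n(U)=\frac1{\sqrt{n!}}\Big(\frac b2\Cp(U)^2\Big)^{n/2}.
\]
The Bernstein-Walsh inequality \cite[Section 5.5]{Ra} implies
\begin{equation}\label{BW}
|F(\zeta)|\leq|f|_U\Big(\frac{|\zeta|+d}{\Cp(U)}\Big)^n,
\qquad f\in\cP_n,\quad\zeta\in\C .
\end{equation}
As in \cite{FP}, the capacity enters through polynomial approximation.

\begin{lem}\label{lempoly}
For $f\in\cP_n$ we have $|f|_U\geq e^{-o(n)}\sigma_n(U)\|f\|$. Moreover, there
are bounded projections $\pi_n$ of $\cH_q$ onto $\cP_n$ such that
$|f-\pi_nf|_U\leq e^{o(n)}\sigma_n(U)\|f\|$ for all $f\in\cH_q$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{fock} and \eqref{BW}, because
\[
\int_\C(|\zeta|+d)^{2n}e^{-b|\zeta|^2/2}=e^{o(n)}\,n!\,(2/b)^n .
\]
Let $\omega_n$ be a Fekete polynomial of $U$. It is monic, it has $n$ distinct
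zeros in $U$, and $\sup_U|\omega_n|=e^{o(n)}\Cp(U)^n$ \cite[Section 5.5]{Ra}.
Let $\pi_n$ correspond to the Lagrange interpolation of $F$ at these zeros. By
Hermite's formula, the interpolation error at $\zeta\in U$ is
\[
\frac1{2i\pi}\int_{|w|=\rho}
\frac{\omega_n(\zeta)F(w)}{\omega_n(w)(w-\zeta)}\,dw,\qquad\rho>d .
\]
We use $|F(w)|\leq Ce^{b\rho^2/4}\|f\|$ and $|\omega_n(w)|\geq(\rho-d)^n$, and
we take $\rho^2=2n/b$.
\end{proof}

\begin{prop}\label{propBM}
There are $\beta>0$ and a compact neighborhood $U$ of $K_V$ such that, for all
large $n$,
\begin{equation}\label{BM}
|f|_U\leq e^{\beta n}\|VJf\|_{-1},\qquad f\in\cP_n .
\end{equation}
If $V$ has a regular support, this holds for every $\beta>0$ and every
sufficiently small compact neighborhood $U$ of $K_V$, depending on $\beta$.
\end{prop}

We use the following facts \cite[Theorem 4.1.9]{Ho}. Let $(u_j)$ be a sequence
of subharmonic functions on $\C$, locally uniformly bounded above, which does
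not tend to $-\infty$ locally uniformly. Then a subsequence converges in
$L^1_{\rm loc}$ to a subharmonic function $u$, and along this subsequence
\begin{equation}\label{hartogs}
\limsup_j\,\sup_Ku_j\leq\sup_Ku\qquad\text{for every compact set }K .
\end{equation}
The main step is local. It consists in testing $VJf$ against a regularization of
$1/f$.

\begin{lem}\label{lemlocal}
Let $f_n\in\cP_n$, where $n$ runs over an infinite set of integers. Assume that
the functions $\frac1n\ln|F_n|$ are locally uniformly bounded above and converge
in $L^1_{\rm loc}$ to a subharmonic function $u$. Then
\[
\liminf_n\frac1n\ln\|VJf_n\|_{-1}\geq u(\zeta_0)
\qquad\text{for every }\zeta_0\in\cO_V .
\]
\end{lem}

\begin{proof}
We may assume that $u(\zeta_0)$ is finite and then, multiplying $f_n$ by
$e^{-nu(\zeta_0)}$, that $u(\zeta_0)=0$. Let $D_\rho$ be the closed disc of
radius $\rho$ centered at $\zeta_0$. Choose $\phi$ such that $V_\phi$ has a
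Lebesgue value $a\neq0$ at $\zeta_0$. Given a small $\ep>0$, fix $\rho>0$ such
that
\begin{equation}\label{leb}
u<\ep\ \text{ on }D_{10\rho},\qquad
\int_{D_\rho}|V_\phi-a|\leq\frac{|a|\rho^2}4 .
\end{equation}
Below, $n$ is large, and the constants $c,C$ may depend on $\rho$ but not on
$n$. Put
\[
P_n(\zeta,w)=\Big(\partial_\zeta-\frac b2w\Big)^qF_n(\zeta),\qquad
P_n(\zeta)=P_n(\zeta,\bar\zeta)=e^{b|\zeta|^2/4}f_n(\zeta).
\]
By \eqref{hartogs}, $|F_n|\leq e^{\ep n}$ on $D_{10\rho}$. By Cauchy's
estimates, $P_n(\zeta,w)$ and its first derivatives are bounded by
$M=Ce^{\ep n}\geq1$ for $\zeta,\bar w\in D_{9\rho}$.

The mean value of $u$ on $D_{\rho/2}$ is non-negative, so
$\sup_{D_{\rho/2}}|F_n|\geq e^{-\ep n}$. Next,
$\partial_{\bar\zeta}^qP_n(\zeta)=q!(-b/2)^qF_n(\zeta)$, and $F_n$ is unchanged
by convolution with a radial mollifier. Hence
$\sup_{D_{\rho/2}}|F_n|\leq C\sup_{D_\rho}|P_n|$, and there is
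$\zeta_n\in D_\rho$ with $|P_n(\zeta_n)|\geq ce^{-\ep n}$.

For $|\omega|=1$, the function
$v(t)=\ln\big(M/|P_n(\zeta_n+t\omega,\bar\zeta_n+t\bar\omega)|\big)$ is
non-negative and superharmonic in the complex disc $|t|<8\rho$, and
$v(0)\leq3\ep n$. Every non-negative superharmonic function in this disc
satisfies
\[
\int_{-2\rho}^{2\rho}v(t)\,dt\leq C_*\rho\,v(0),
\]
with an absolute constant $C_*$. Indeed, by the Riesz decomposition it is enough
to consider positive harmonic functions and Green functions. For the former, and
for Green functions with a pole in $|t|\geq4\rho$, this follows from Harnack's
inequality. For the other Green functions the integral is $O(\rho)$ and
$v(0)\geq\ln2$.

Integrating in polar coordinates centered at $\zeta_n$, we get
$\int_{D_\rho}\ln(M/|P_n|)\leq6\pi C_*\rho^2\ep n$. Consequently,
\begin{equation}\label{bad}
\operatorname{area}\big\{\zeta\in D_\rho;\ |P_n(\zeta)|\leq e^{-\sqrt\ep\,n}\big\}
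\leq6\pi C_*\sqrt\ep\,\rho^2 .
\end{equation}
Let $\tau=e^{-2\sqrt\ep\,n}$. Choose a smooth function $\theta$ supported in
$D_\rho$, with $0\leq\theta\leq1$ and $\int\theta\geq\rho^2$, and set
\[
\Psi_n(\zeta,x_3)=\theta(\zeta)\,e^{b|\zeta|^2/4}\,
\frac{\overline{P_n(\zeta)}}{|P_n(\zeta)|^2+\tau^2}\;
\frac{\phi(x_3)}{\psi(x_3)} .
\]
Since $\psi$ is positive and of class $C^1$, we have
$\|\Psi_n\|_{H^1}\leq CM\tau^{-2}\leq Ce^{5\sqrt\ep\,n}$. Moreover
\[
\int_{\R^3}(VJf_n)\Psi_n=\int_\C V_\phi\,\theta_n,\qquad
\theta_n=\theta\,\frac{|P_n|^2}{|P_n|^2+\tau^2}\in[0,1].
\]
If $\ep$ is smaller than an absolute constant, \eqref{bad} gives
$\int\theta_n\geq\rho^2/2$. Then $|\int V_\phi\theta_n|\geq|a|\rho^2/4$ by
\eqref{leb}. Thus $\|VJf_n\|_{-1}\geq ce^{-5\sqrt\ep\,n}$, and $\ep$ is
arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBM}]
Let $K$ be a compact set of positive capacity such that
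\begin{equation}\label{supK}
\sup_Ku\leq\sup_{\cO_V}u\qquad\text{for every subharmonic function $u$ on }\C .
\end{equation}
Let $U_j$ be the closed $\frac1j$-neighborhood of $K$. We claim that, for every
$\beta>0$, \eqref{BM} holds with $U=U_j$ for some $j$.

Otherwise there are $n_j\to\infty$ and $f_{n_j}\in\cP_{n_j}$ with
$|f_{n_j}|_{U_j}=1$ and $\|VJf_{n_j}\|_{-1}\leq e^{-\beta n_j}$. By \eqref{BW}
applied to $K$, the functions $\frac1{n_j}\ln|F_{n_j}|$ are locally uniformly
bounded above. Their suprema on $U_1$ are non-negative, so a subsequence
converges to a subharmonic function $u$. By \eqref{hartogs}, $\sup_{U_j}u\geq0$
for every $j$. Hence $\sup_Ku\geq0$, by upper semicontinuity. But Lemma
\ref{lemlocal} gives $u\leq-\beta$ on $\cO_V$, which contradicts \eqref{supK}.

If $V$ has a regular support, then $K=K_V$ satisfies \eqref{supK} by the
definition of thinness, and the claim is the second assertion. In general, we
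apply the claim to a compact set $K\subset\cO_V$ of positive area. We then pass
from $K$ to a large disc by \eqref{BW}, increasing $\beta$.
\end{proof}

\section{Asymptotics of the resonances near $E$}\label{secasy}

In this section we fix $q\in\N$ and $R\geq2$. We take $B(\ka)$ and $\cM$ from
Lemma \ref{lemB}, and we denote by $d$ the codimension of $\cM$.

\begin{proof}[Proof of Theorem \ref{thmacc}]
Take $R>\max(|\ka_1|,|\ka_2|)$. By \eqref{deriv}, Proposition \ref{propBM} and
Lemma \ref{lempoly}, for large $n$ and $f\in\cP_n\cap\cM$ we have
\[
|\langle(B(\ka_1)-B(\ka_2))f,f\rangle|
\geq\frac{|\ka_1-\ka_2|}2\|VJf\|_{-1}^2\geq\frac{e^{-Cn}}{n!}\|f\|^2 .
\]
Hence $s_{n-d}(B(\ka_1)-B(\ka_2))\geq e^{-Cn}/n!$, and this operator has at
least $(1+o(1))\varphi(r)$ singular values larger than $2r$. By Ky Fan's
inequality, $B(\ka_1)$ and $B(\ka_2)$ have together at least
$(1+o(1))\varphi(r)$ singular values larger than $r$. Now \eqref{taub} with
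$h=\sqrt L$ gives
\[
N(re^{-\sqrt L},\ka_1)+N(re^{-\sqrt L},\ka_2)\geq(1+o(1))\varphi(r)-C\sqrt L .
\]
Since $\varphi(re^{-\sqrt L})\sim\varphi(r)$, the theorem follows.
\end{proof}

For Theorem \ref{thmasy} we have to consider one value of $\ka$ at a time. We
say that $\ka$ is \emph{non-degenerate} if the following holds for all large $n$
of the form $j^4$, $j\in\N$. There are subspaces $X,X'\subset\cP_n$ of the same
dimension $n-m$, with $m=O(n^{3/4})$, such that for every $f\in X$ some non-zero
$f'\in X'$ satisfies
\begin{equation}\label{infsup}
|\langle B(\ka)f,f'\rangle|\geq\frac12e^{-n^{3/4}}\|VJf\|_{-1}\|VJf'\|_{-1}.
\end{equation}

\begin{lem}\label{lempolar}
Every $\ka$ in the disc $|\ka|<R$ is non-degenerate, except for a set of
capacity zero. If $V$ has a fixed sign, or if $W=0$, every $\ka\neq0$ in this
disc is non-degenerate.
\end{lem}

\begin{proof}
Equip $\cP_n\cap\cM$ with the scalar product $(VJf,VJf')_{-1}$. Let $M_n(\ka)$
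be the operator on this space associated with the form
$\langle B(\ka)f,f'\rangle$. By Lemma \ref{lemB},
\[
\|M_n'(\ka)+I\|\leq\frac12,\qquad\im M_n(1)\leq0 .
\]
Integrating from $1$ to $1+i$, we get $\im M_n(1+i)\leq-\frac12$, and so
$\|M_n(1+i)^{-1}\|\leq2$. The norm of $M_n(\ka)$ may be very large. However,
\[
\widetilde M_n(\ka):=M_n(1+i)^{-1}M_n(\ka)
=I+M_n(1+i)^{-1}\int_{1+i}^\ka M_n'(t)\,dt
\]
has norm at most $7R$. Therefore the functions
\[
u_n(\ka)=\frac1n\ln\Big|\det\frac{\widetilde M_n(\ka)}{7R}\Big|
\]
are subharmonic and non-positive in the disc, and $u_n(1+i)\geq-\ln(7R)$. The
sum $u=\sum_{j\geq1}j^{-2}u_{j^4}$ is a decreasing limit of subharmonic
functions, and it is finite at $1+i$. So it is subharmonic, and the set
$\{u=-\infty\}$ has capacity zero \cite[Section 3.5]{Ra}.

Suppose that $u(\ka)>-\infty$. For $n=j^4$ we have
$u_n(\ka)\geq j^2u(\ka)=-Cn^{1/2}$, that is,
\[
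\sum_l\ln\frac{7R}{s_l(\widetilde M_n(\ka))}\leq Cn^{3/2}.
\]
All the terms are non-negative. Hence at most $Cn^{3/4}$ singular values of
$\widetilde M_n(\ka)$ are smaller than $e^{-n^{3/4}}$. Since
$s_l(\widetilde M_n)\leq2s_l(M_n)$, at most $Cn^{3/4}$ singular values of
$M_n(\ka)$ are smaller than $\frac12e^{-n^{3/4}}$. Let $X$ be the spectral
subspace of $|M_n(\ka)|$ corresponding to the other singular values, and let
$X'=M_n(\ka)X$. Then \eqref{infsup} holds with $f'=M_n(\ka)f$ for $f\neq0$.

For the last assertion, it is enough to show that
$|\langle B(\ka)f,f\rangle|\geq c\|VJf\|_{-1}^2$ on a subspace of finite
codimension. We then take for $X=X'$ its intersection with $\cP_n$. By
\eqref{deriv}, for $f\in\cM$,
\[
\big|\langle B(\ka)f,f\rangle-\langle VJf,Jf\rangle+\ka\|VJf\|_{-1}^2\big|
\leq\frac{|\ka|}2\|VJf\|_{-1}^2 .
\]
If $W=0$, then $\langle VJf,Jf\rangle=0$ and we are done. If $V$ has a fixed
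sign, then $|\langle VJf,Jf\rangle|=\||V|^{1/2}Jf\|^2$. The multiplication by
$|V|^{1/2}$ is compact from $L^2$ to $\cX$. So this quantity is at least
$2R\|VJf\|_{-1}^2$ on a subspace of finite codimension, and we are done again.
\end{proof}

\begin{prop}\label{propsv}
Let $\ka$ be non-degenerate, and let $\beta$ and $U$ be as in Proposition
\ref{propBM}. Then
\[
\limsup_{n\to\infty}\Big|\frac1n\ln\big(n!\,s_n(B(\ka))\big)
-\ln\Big(\frac b2\Cp(U)^2\Big)\Big|\leq2\beta .
\]
\end{prop}

\begin{proof}
Write $B=B(\ka)$ and $\sigma_n=\sigma_n(U)$. The function
$(I+\ka T_0\Pi)^{-1}VJf$ is supported in $\supp V$, and
$\sup_{K_V}|f|\leq C|f|_U$ by Cauchy's estimates. Hence
\begin{equation}\label{cont}
|\langle Bf,f'\rangle|\leq C|f|_U|f'|_U,\qquad f,f'\in\cH_q .
\end{equation}
Let $n=j^4$ be large. By \eqref{infsup} and \eqref{BM}, for every $f\in X$ there
is a non-zero $f'\in X'$ such that
\begin{equation}\label{infsup2}
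|\langle Bf,f'\rangle|\geq\delta|f|_U|f'|_U,\qquad
\delta=\tfrac12e^{-2\beta n-n^{3/4}}.
\end{equation}
By Lemma \ref{lempoly}, $\|Bf\|\geq e^{-o(n)}\delta\sigma_n^2\|f\|$ on $X$.
Therefore
\begin{equation}\label{svlow}
s_{n-m}(B)\geq e^{-2\beta n-o(n)}\sigma_n^2 .
\end{equation}

Since $B$ has no sign, the matching upper bound does not follow from
\eqref{cont} alone, and we use a Schur complement. By \eqref{infsup2}, the form
$\langle Bf,f'\rangle$ is non-degenerate on $X\times X'$. So for every
$f\in\cH_q$ there is a unique $\Gamma f\in X$ such that
$B(f-\Gamma f)\perp X'$. By \eqref{cont} and \eqref{infsup2},
$|\Gamma f|_U\leq C\delta^{-1}|f|_U$.

Put $B_1=B(I-\Gamma)$. Then $B-B_1$ has rank at most $n-m$, the operator $B_1$
vanishes on $X$, and its range is orthogonal to $X'$. If $\pi_nf\in X$ and
$\pi_nf'\in X'$, it follows from \eqref{cont} and Lemma \ref{lempoly} that
\[
|\langle B_1f,f'\rangle|=|\langle B_1(f-\pi_nf),f'-\pi_nf'\rangle|
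\leq e^{o(n)}\delta^{-1}\sigma_n^2\|f\|\,\|f'\| .
\]
Each of the two conditions defines a closed subspace of codimension $m$. So
$B_1$ is the sum of an operator of rank at most $2m$ and an operator of norm at
most $e^{o(n)}\delta^{-1}\sigma_n^2$. Thus
\begin{equation}\label{svup}
s_{n+m+1}(B)\leq e^{2\beta n+o(n)}\sigma_n^2 .
\end{equation}
Consecutive fourth powers differ by $O(n^{3/4})$, and changing $n$ by
$O(n^{3/4})$ changes $\ln\sigma_n$ by $o(n)$. The proposition follows from
\eqref{svlow}, \eqref{svup} and the monotonicity of the singular values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmasy}]
Let $\cE$ consist of $0$ and of the real points of the exceptional sets of Lemma
\ref{lempolar}, for all $q\in\N$ and all integers $R\geq2$. As a countable union
of Borel sets of capacity zero, it has capacity zero. We can take $\cE=\{0\}$ if
$V$ has a fixed sign or if $W=0$.

Let $\ka\in\R\setminus\cE$ and $R>|\ka|$. By Proposition \ref{propsv}, the
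sequence $\frac1n\ln(n!\,s_n(B(\ka)))$ is bounded. If $V$ has a regular support,
we let $\beta\to0$ and let $U$ decrease to $K_V$. Since $\Cp(U)\to\Cp(K_V)$, the
sequence then converges to $\ln c_V$. By Corollary \ref{cortaub}, the same
statements hold for $\frac1n\ln(n!\,|\eta_n|)$.

Finally, let $N=N(r,\ka)$, so that $|\eta_{N+1}|\leq r<|\eta_N|$. By Stirling's
formula,
\[
L=N\big(\ln N-1-\ln c_V+\ep(r)\big),
\]
where $\ep(r)=O(1)$ in general and $\ep(r)=o(1)$ if the support is regular. This
implies $\ln N=\ln L-\ln\ln L+o(1)$. Hence
\[
N=\frac L{\ln L-\ln\ln L-1-\ln c_V+\ep(r)+o(1)},
\]
which gives \eqref{eqN} in both forms.
\end{proof}

\section{Spectral shift function and resonances}\label{secssf}

Let $\ka\in\R\setminus\{0\}$. By \eqref{defD}, \eqref{inv}, the cyclicity of the
trace and \eqref{krein}, for small $\eta\in\Theta$ we have
\[
\frac d{dz}\ln D=\tr\big((H_\ka-z)^{-1}\ka VR_0(z)\big)
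=\int_\R\frac{\xi(\mu)}{(\mu-z)^2}\,d\mu .
\]
So, up to a constant, a continuous argument of $D$ in $\Theta$ is $\pi$ times
the Poisson integral of $\xi$. For almost every $\mu$ near $E$, it follows that
\begin{equation}\label{xiarg}
\xi(\mu)=\frac1\pi\arg D\big|_{z=\mu+i0}+\text{const}.
\end{equation}
We take the right hand side as the representative of $\xi$. It is continuous
outside $E$ and the real resonances.

\begin{proof}[Proof of Theorem \ref{thmssf}]
By \eqref{xiarg}, $\pi(\xi(E+r^\gamma)-\xi(E-r^\gamma))$ is the variation of
$\arg D$ along the arc $\eta=re^{-it}$, $0\leq t\leq\pi/\gamma$. We compute it
from \eqref{factor}, using $|\arg(1-w)|\leq\frac\pi2|w|$ for $|w|<1$.

The factor $\eta^pe^{g(\eta)}$ contributes $O(1)$. A resonance with $|\eta_n|<r$
contributes $O(|\eta_n|/r)$. If $|\eta_n|>r$, we write
$1-\eta_n/\eta=-(\eta_n/\eta)(1-\eta/\eta_n)$, and the contribution is
$\pi/\gamma+O(r/|\eta_n|)$. Thus
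\[
\xi(E+r^\gamma)-\xi(E-r^\gamma)=\frac1\gamma N(r,\ka)
+O\Big(1+\sum_n\min\Big(\frac{|\eta_n|}r,\frac r{|\eta_n|}\Big)\Big).
\]
Since $(\eta_n)$ decays exponentially, the terms with $|\eta_n|>rL$ and the
terms with $|\eta_n|\leq r/L$ have a bounded sum. The number of the remaining
terms is $N(r/L,\ka)-N(rL,\ka)$. As $\Phi(r/L)-\Phi(rL)=O(1)$, the result
follows from Theorem \ref{thmasy}.
\end{proof}

\begin{rem}
In case (E), put $w_n=E-\eta_n$. For $0<|\mu-E|<r_0$, the formulas
\eqref{factor} and \eqref{xiarg} give
\[
\xi'(\mu)=-\frac1\pi\im g'(E-\mu)
+\sum_{\im w_n\neq0}\frac{\im w_n}{\pi|\mu-w_n|^2}
-\sum_{w_n\in\R}\delta(\mu-w_n).
\]
This is a form of the Breit-Wigner approximation of \cite[Theorem 2.2]{Kh} in
which the sum runs over all the resonances near $E$ and the remainder is analytic
at $E$. The singularity of Theorem \ref{thmssf} is therefore entirely due to the
resonances.
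\end{rem}

\section{An exceptional coupling constant}\label{secex}

We prove Proposition \ref{propex}. As in the two-dimensional example of
Klopp-Raikov \cite{KR}, we adjust an axisymmetric potential so that it does not
move the states with certain angular momenta. Here these momenta form long
blocks.

Let $q=0$, $\ka=1$ and $s=|\zeta|^2$. We use real potentials depending only on
$(s,x_3)$ and supported in the cylinder $\{s\leq4,\ |x_3|\leq1\}$, and we fix a
ball $\cB$ containing this cylinder. We keep $\|V\|_\infty\|G(0)\|<\frac12$, so
that we can take $\Pi=I$ in \eqref{defB}. We denote the resulting operator by
$B_V$. It is self-adjoint, it depends continuously on $V\in L^\infty$, and it
commutes with rotations. Hence it is diagonal in the basis
$f_m=\zeta^me^{-bs/4}$, $m\in\N$. Put $a_m(V)=\langle B_Vf_m,f_m\rangle\in\R$.
If $V$ is supported in $\{s\leq\rho\}$ with $\rho\leq4$, then
\begin{equation}\label{am}
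|a_m(V)|\leq C\rho^m,\qquad\frac{|a_m(V)|}{\|f_m\|^2}\leq C\frac{(2b)^m}{m!}.
\end{equation}
We have $(I+VG(0))^{-1}V=V-VG_VV$, where $G_V=G(0)(I+VG(0))^{-1}$ is a Lipschitz
function of $V$. Therefore
\begin{equation}\label{amU}
\begin{aligned}
a_m(V+U)&=a_m(V)+\langle UJf_m,Jf_m\rangle+\mathcal R_m,\\
|\mathcal R_m|&\leq C\big(\|UJf_m\|\,\|VJf_m\|+\|UJf_m\|^2
+\|U\|_\infty\|VJf_m\|^2\big).
\end{aligned}
\end{equation}

\begin{lem}\label{lemstep}
Let $1\leq\rho<\rho_1<\rho_2<4$, and let $V$ be as above and supported in
$\{s\leq\rho\}$. There are $\ep>0$ and smooth axisymmetric real potentials
$U_n$, supported in $\{\rho_1\leq s\leq\rho_2,\ |x_3|\leq1\}$ and tending to $0$
in $C^\infty$, such that for large $n$
\[
a_m(V+U_n)=0\qquad\text{for }n\leq m<n+[\ep n].
\]
\end{lem}

\begin{proof}
Let $d=[\ep n]$. Fix non-negative, non-zero functions
$\theta\in C_0^\infty(]\rho_1,\rho_2[)$ and $\phi\in C_0^\infty(]-1,1[)$. For a
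real polynomial $P(s)=\sum_{j<d}c_js^j$, put
\[
U=\rho^ns^{-n}\theta(s)P(s)\phi(x_3).
\]
Then $\langle UJf_{n+j},Jf_{n+j}\rangle=\rho^ny_j$ for $0\leq j<d$, where
$y_j=\int s^jP\,d\nu$ and $d\nu$ is a fixed positive multiple of
$\theta(s)e^{-bs/2}ds$.

In what follows, the constants $C$ do not depend on $n$ and $d$. Expanding $P$
in Legendre polynomials on an interval where $\theta>0$, we see that
$\sum|c_j|\leq C^d\|P\|_{L^2(\nu)}$. Also
$\|P\|_{L^2(\nu)}^2=\sum c_jy_j$. Hence $P\mapsto y\in\R^d$ is an isomorphism,
and $\sum|c_j|\leq C^d\max|y_j|$. We write $U=U_y$.

On the cube $\max|y_j|\leq5^d$, and for $n\leq m<n+d$, we have
\[
\|U_y\|_\infty\leq C^d(\rho/\rho_1)^n,\qquad
\|U_yJf_m\|\leq C^d\rho^n\rho_1^{-n/2},\qquad
\|VJf_m\|\leq C^d\rho^{n/2}.
\]
If $\ep$ is small enough, $U_y$ and each of its derivatives are exponentially
small as $n\to\infty$, and
$|\mathcal R_m|\leq C^d(\rho/\rho_1)^{n/2}\rho^n\leq\rho^n$. By \eqref{am} and
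\eqref{amU}, the components of the continuous map
\[
y\longmapsto\big(y_j-\rho^{-n}a_{n+j}(V+U_y)\big)_{0\leq j<d}
\]
are then bounded by $C4^d+1\leq5^d$ for large $n$. By Brouwer's theorem this map
has a fixed point $y$ in the cube, and we take $U_n=U_y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
In the situation of Lemma \ref{lemstep}, the second inequality in \eqref{am}
gives $s_{n+1}(B_{V+U_n})\leq C^n/(n+[\ep n])!$. Hence
\[
\big((n+1)!\,s_{n+1}(B_{V+U_n})\big)^{1/(n+1)}\longrightarrow0 .
\]
Start from a small smooth axisymmetric $V_0\neq0$ supported in
$\{s\leq1,\ |x_3|\leq1\}$. Apply the lemma repeatedly, with successive disjoint
annuli in $\{1<s<4\}$. We obtain potentials $V_l$ and integers $n_l\to\infty$
such that
\[
\big(n_l!\,s_{n_l}(B_{V_l})\big)^{1/n_l}<1/l .
\]
At step $l$ we take the correction of norm at most $2^{-l}\|V_0\|_\infty$ in
$C^l$, and so small that the strict inequalities obtained at the previous steps
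remain true. Then $V_l$ converges to a non-zero $V\in C_0^\infty(\R^3;\R)$, and
\[
\liminf_{n\to\infty}\big(n!\,s_n(B_V)\big)^{1/n}=0 .
\]
By Corollary \ref{cortaub}, the resonances of $H_0+V$ cannot satisfy
$\ln|\eta_n|=-\ln n!+O(n)$.
\end{proof}

\end{document}
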